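\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{propo}[equation]{Proposition}
\newtheorem{corol}[equation]{Corollary}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{assum}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{remar}[equation]{Remark}
\newtheorem{oppro}[equation]{Open Problems}

\numberwithin{equation}{section}

\newcommand{\ndZ}{\mathbb{Z}}
\newcommand{\ndQ}{\mathbb{Q}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[On a presentation of free nilpotent groups]{On a presentation of free
nilpotent groups by basic commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sims asked whether the $n$th term of the lower central series of a free group
is the normal closure of the basic commutators of weight $n$. We prove for all
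$n\ge 3$ that it is the normal closure of the basic commutators of weights
$n,\dots,\lceil 3n/2\rceil-2$. This improves the known upper limit $2n-4$. The
question itself remains open for $n\ge 6$.
\end{abstract}
\maketitle

\section{Introduction}

Basic commutators \cite[Ch.~11]{MHall} give normal forms in free nilpotent
groups, but their behavior as defining relations is not well understood. Let $F$
be a free group with lower central series
$F=\gamma_1(F)\supseteq\gamma_2(F)\supseteq\cdots$. The basic commutators of
weight $n$ form a basis of $\gamma_n(F)/\gamma_{n+1}(F)$, and Sims \cite{Sims}
asked whether their normal closure is all of $\gamma_n(F)$. Equivalently, must a
group be nilpotent if the basic commutators of one weight in its generators are
trivial? This paper gives a partial answer which is valid in all weights. In
Theorem~\ref{th:main} we prove that for $n\ge3$ the group $\gamma_n(F)$ is the
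normal closure of the basic commutators $c$ whose weight satisfies
\begin{equation}\label{eq:range}
 n\le w(c)\le \lceil 3n/2\rceil-2.
\end{equation}
The rank of $F$ is arbitrary, and so is the order chosen among basic commutators
of equal weight. We do not settle the question of Sims for any $n\ge6$.

Sims verified several cases of small weight and rank. The answer is now known to
be positive for $n\le5$ in every rank, see the papers of Jackson, Gaglione and
Spellman \cite{JGS02}, \cite{JGS10}. For $n=6$, Jackson \cite{Jackson} proved that
the weights $6$ and $7$ together suffice. For general $n$ the best result we know
of goes back to Ward, see \cite{Ward} and the accounts in \cite{JGS02},
\cite{JGS10}: if $n\ge4$, then the weights $n,\dots,2n-4$ suffice. Thus about $n$
additional weights were needed, and \eqref{eq:range} halves this number. Our range
recovers the positive answer for $n=3,4$ and the theorem of Jackson. It is weaker
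than \cite{JGS10} for $n=5$, and it is shorter than the range of Ward for every
$n\ge7$.

The proof uses the elimination of one generator at a time. This method is due to
Lazard, see \cite{Reut}, and it also underlies the collection process. Carried out
directly, it leaves generators of weights up to $n-1$, and making these commute
requires relations of weight close to $2n$. We avoid those relations by applying
the induction hypothesis only to the subgroup generated by the new generators of
weight less than $n/2$. This subgroup need not be normal. Nevertheless it controls
the conjugates of the commutators of large weight, and Theorem~\ref{th:cent}
extracts from this a bound on their centralizers. In Remark~\ref{rm:sharp} we show
by an example where this argument stops.

We write $a^b=b^{-1}ab$, $[a,b]=a^{-1}a^b$, and
$[a_1,\dots,a_r]=[[a_1,\dots,a_{r-1}],a_r]$. The identities
\[
 [ab,c]=[a,c]^b[b,c],\qquad [a,bc]=[a,c][a,b]^c
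\]
will be used without comment.

Before turning to basic commutators we record the form of elimination that we
need. A \emph{filtration} of a group $H$ is a chain of subgroups
$H=H_1\supseteq H_2\supseteq\cdots$ with $[H_d,H_e]\subseteq H_{d+e}$ for all
$d,e\ge1$. These are the $N$-series of \cite{Lazard}. Each $H_d$ is normal in $H$.
A \emph{weighted set} in a group $G$ is a finite set $S$ with a map to $G$ and a
map $w$ to the positive integers. We denote an element of $S$ and its image in $G$
by the same symbol. Let $G(S)$ be the subgroup generated by $S$. The termwise
intersection of all filtrations $(H_d)$ of $G(S)$ such that $a\in H_{w(a)}$ for all
$a\in S$ is again such a filtration. We denote it by $(G_d(S))$, and we put
$G_d(S)=G(S)$ for $d\le0$. If all weights in $S$ are at least $\beta$, then
$G(S)=G_\beta(S)$. If they are all equal to $1$, then $G_d(S)=\gamma_d(G(S))$.

\begin{propo}\label{pr:elim}
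Let $S$ and $S'$ be weighted sets in $G$, let $b\in S$ have weight $\beta$, and let
$N$ be a normal subgroup of $G(S)$. Assume that
\begin{enumerate}
\item $S\setminus\{b\}\subseteq S'$, with the same weights;
\item every $a\in S'$ satisfies $w(a)\ge\beta$ and $a\in G_{w(a)}(S)$;
\item for every $a\in S'$, the commutator $[a,b]$ lies in $N$ or is an element of
$S'$ of weight $w(a)+\beta$.
\end{enumerate}
Then $G_d(S')\subseteq G_d(S)$ for all $d$, and $G_d(S)\subseteq G_d(S')N$ for all
$d>\beta$.
\end{propo}

\begin{proof}
The groups $G(S')\cap G_d(S)$ form a filtration of $G(S')$. By (2) and the
minimality of $(G_d(S'))$ we get the first inclusion.

Put $M_d=G_d(S')N$. This is a filtration of $M=G(S')N$, and $M=M_\beta$. For
$a\in S'$ we have $[a,b]\in M_{w(a)+\beta}$ by (3). We also have
$[a,b^{-1}]\in M_{w(a)+\beta}$. This follows by descending induction on $w(a)$ from
(3) and the identity
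\[
 [a,b^{-1}]=\big([a,b]\,[a,b,b^{-1}]\big)^{-1}.
\]
Fix $c\in\{b,b^{-1}\}$ and let
\[
 H_d=\{u\in G_d(S')\;|\;[u,c]\in M_{d+\beta}\}.
\]
The sets $H_d$ form a decreasing chain of subgroups, and $a\in H_{w(a)}$ for all
$a\in S'$. In particular $H_1=G(S')$. If $u\in H_d$ and $v\in H_e$, then
$[u,v]^c=[uu',vv']$ with $u'\in M_{d+\beta}$ and $v'\in M_{e+\beta}$, and this
element is congruent to $[u,v]$ modulo $M_{d+e+\beta}$. Hence $(H_d)$ is a
filtration, and so $H_d=G_d(S')$ for all $d\ge 1$.

The group $G(S)$ is generated by $b$ and $M_\beta$. By the previous paragraph,
each $M_d$ is therefore normal in $G(S)$ and $[M_d,G(S)]\subseteq M_{d+\beta}$. In
particular $M_\beta/M_{2\beta}$ is central in $G(S)/M_{2\beta}$ with cyclic quotient,
whence $[G(S),G(S)]\subseteq M_{2\beta}$. Thus the chain which equals $G(S)$ for
$d\le\beta$ and $M_d$ for $d>\beta$ is a filtration of $G(S)$. Every $a\in S$ lies
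in its term of index $w(a)$. This gives the second inclusion.
\end{proof}

\section{Basic commutators}

Let $X$ be a finite set, whose elements we call \emph{letters}. A \emph{formal
commutator} is a letter or a symbol $[a,b]$, where $a$ and $b$ are formal
commutators. In the second case $b$ is called the \emph{right factor}. The
\emph{weight} is given by $w(x)=1$ for $x\in X$ and $w([a,b])=w(a)+w(b)$.

\begin{defin}\label{df:basic}
The \emph{basic commutators} and a total order on them are defined by induction on
the weight, subject to the following rules.
\begin{enumerate}
\item Every letter is basic.
\item The formal commutator $[a,b]$ is basic if and only if $a$ and $b$ are basic,
$a>b$, and $a$ is a letter or the right factor of $a$ is $\le b$.
\item If $w(a)<w(b)$, then $a<b$.
\end{enumerate}
Basic commutators of equal weight may be ordered arbitrarily.
\end{defin}

For example, if $X=\{x,y\}$ and $x<y$, then the basic commutators of weight at most
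$3$ are $x$, $y$, $[y,x]$, $[y,x,x]$ and $[y,x,y]$.

We fix one system of basic commutators, and a group $G$ generated by the image of
a map $X\to G$. Each basic commutator has a value in $G$, so finite sets of basic
commutators are weighted sets in $G$. Weights and the order always refer to formal
commutators, whereas products and commutation refer to their values.

\begin{defin}\label{df:adm}
A finite set $S$ of basic commutators is \emph{admissible} if the right factor of
each element of $S\setminus X$ is $\le$ every element of $S$. Let $S$ be admissible
and nonempty, with least element $b$. The \emph{derivatives} of $S$ are the formal
commutators
\[
 [a,\underbrace{b,\dots,b}_{i}\,],\qquad a\in S\setminus\{b\},\quad i\ge0.
\]
We write $S[m]$ for the set of derivatives of weight at most $m$.
\end{defin}

The set $X$ is admissible. If $a>c$ are elements of an admissible set, then $[a,c]$
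is basic.

\begin{lemma}\label{lm:der}
Let $S$ be admissible with least element $b$, and assume that $w(a)\le m$ for all
$a\in S$.
\begin{enumerate}
\item\label{lm:der1} Every derivative $a$ of $S$ is basic, and satisfies $a>b$ and
$a\in G_{w(a)}(S)$. Its right factor, if it has one, is $\le b$. In particular
$S[m]$ is admissible.
\item\label{lm:der2} One has $G_d(S[m])\subseteq G_d(S)$ for all $d$.
\item\label{lm:der3} If $N$ is a normal subgroup of $G(S)$ containing all
derivatives of weight greater than $m$, then $G_d(S)\subseteq G_d(S[m])N$ for all
$d>w(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \eqref{lm:der1} follows from Definition~\ref{df:basic} by induction on the
number $i$ in Definition~\ref{df:adm}. The other two parts are
Proposition~\ref{pr:elim} with $S'=S[m]$.
\end{proof}

\section{Groups in which a range of basic commutators is trivial}

We keep the notation of the previous section. Let $n\ge3$ and
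$k=\lceil n/2\rceil-1$, so that
\[
 1\le k<n\le 2k+2,\qquad n+k-1=\lceil 3n/2\rceil-2 .
\]

\begin{assum}\label{as:gap}
Every basic commutator $c$ with $n\le w(c)\le n+k-1$ is trivial in $G$.
\end{assum}

A basic commutator will be called \emph{light} if its weight is at most $k$, and
\emph{heavy} otherwise. For heavy $t$ we have
\begin{equation}\label{eq:depth}
 n-w(t)\le k+1.
\end{equation}
For a nonempty admissible set $S$ let $\nu(S)$ be the number of light commutators
which are $\ge$ the least element of $S$, and let $\nu(\emptyset)=0$. If the least
element of $S$ is light, then $\nu(S[m])<\nu(S)$ by
Lemma~\ref{lm:der}\eqref{lm:der1}.

\begin{lemma}\label{lm:light}
If $[a,c]$ is basic, $c$ is light, and $w(a)+w(c)\ge n$, then $[a,c]=1$ in $G$.
\end{lemma}

\begin{proof}
We use induction on $w(a)$. If $w(a)<n$, then Assumption~\ref{as:gap} applies to
$[a,c]$. Otherwise the right factor of $a$ is $\le c$, so it is light, and $a=1$ in
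$G$ by the induction hypothesis.
\end{proof}

The following theorem is the main step.

\begin{theor}\label{th:cent}
Let $A$ be a set of light commutators and let $t$ be a heavy commutator such that
$A\cup\{t\}$ is admissible. Then $G_{n-w(t)}(A)$ centralizes $t$.
\end{theor}

We first introduce notation for its proof. Let $A$ and $t$ be as in the theorem,
with $A$ nonempty, and let $b$ be the least element of $A$. Put
\[
 \beta=w(b),\qquad d=n-w(t),\qquad u=[t,b],\qquad A'=A[k].
\]
Then $u$ is a heavy basic commutator, and the sets $A\cup\{u\}$ and $A'\cup\{t\}$
are admissible. Let
\[
 B=\{l\in A'\;|\;w(l)+\beta\ge k+1\},\qquad h_l=[l,b]=l^{-1}l^b\quad(l\in B).
\]
Thus the $h_l$ are heavy, and each heavy derivative of $A$ has the form
$[h_l,b,\dots,b]$. The elements of $A'\setminus B$ have smaller weight than those of
$B$, so they are smaller in the order. Finally let
\[
 E=\gen{A'\setminus B}^b,\qquad U=\gen{u^g\;|\;g\in G(A)}.
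\]
If $a\in A'\setminus B$, then $[a,b]\in A'$. The equality $a^b=a[a,b]$ shows that
$E\subseteq G(A')$. By descending induction on $w(a)$ it also shows that
\begin{equation}\label{eq:EB}
 G(A')=\gen{E,B}.
\end{equation}

\begin{lemma}\label{lm:orbit}
Assume that $d>\beta$, that $G_{d-\beta}(A)$ centralizes $u$, and that $G_d(A')$
centralizes $t$. Then $h_l$ commutes with $t^g$ for all $l\in B$ and $g\in G(A')$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Every $l\in B$ has the following four properties.
\begin{itemize}
\item[(a)] The elements $l$, $l^b$ and $h_l$ centralize $U$.
\item[(b)] The image of $l$ in $G(A')/G_d(A')$ is central.
\item[(c)] If $a\in A'$ and $a\le l$, then $l$ commutes with $[t,a]$.
\item[(d)] The element $h_l$ commutes with $t$.
\end{itemize}
Indeed, $w(l)+\beta\ge d$ by \eqref{eq:depth}. Hence $l$, $l^b$ and $h_l$ lie in
$G_{d-\beta}(A)$. This group is normal in $G(A)$ and centralizes $u$, which gives
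(a). Since $G(A')=G_\beta(A')$, the same inequality gives (b). For $a$ as in (c),
the commutator $[t,a,l]$ is basic, and its weight is at least
$w(t)+\beta+w(l)\ge n$. So (c) follows from Lemma~\ref{lm:light}.

For (d) we distinguish two cases. If $w(l)<d$, then
\[
 n\le w(t)+w(h_l)\le n-1+\beta\le n+k-1.
\]
The right factors of $t$ and $h_l$ are $\le b$. Therefore either $t=h_l$, or one of
$[t,h_l]$ and $[h_l,t]$ is basic, and then it is trivial by
Assumption~\ref{as:gap}. If $w(l)\ge d$, then $l$ commutes with $t$ by
Lemma~\ref{lm:light}. Hence $l^b$ commutes with $t^b=tu$, and so does $l$ by (a).
Thus $h_l$ commutes with $tu$, and by (a) it commutes with $t$.

\emph{Step 2.} For $p,q\in G$ write
$\mu(p,q)=pqp^{-1}q^{-1}=q^{p^{-1}}q^{-1}$. One has $\mu(p,qr)=\mu(p,q)$ if and only
if $p$ commutes with $r$, and $\mu(pr,q)=\mu(p,q)$ if $r$ commutes with $q$. For
$l\in B$ put $\mu_l=\mu(l,t)$. By (a) and (d),
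\[
 \mu_l^{\,b}=\mu(lh_l,tu)=\mu(lh_l,t)=\mu_l.
\]
Let $g\in G(A')$. Since $G_d(A')$ centralizes $t$, property (b) gives
$t^{l^{-1}g}=t^{gl^{-1}}$, and hence $\mu_l^{\,g}=\mu(l,t^g)=\mu(l,t[t,g])$.
Therefore, for $g\in G(A')$,
\begin{equation}\label{eq:swap}
 \mu_l\text{ commutes with }g\quad\Longleftrightarrow\quad
 l\text{ commutes with }[t,g].
\end{equation}
Together with (c) we conclude that
\begin{equation}\label{eq:mu}
 \mu_l\text{ commutes with $b$ and with every $a\in A'$ such that $a\le l$.}
\end{equation}

\emph{Step 3.} We show that $h_l$ commutes with $[t,m]$ for all $l,m\in B$. By (c),
$m$ commutes with $[t,m]$. Hence
\begin{equation}\label{eq:power}
 t^{m^e}=t[t,m]^e\quad(e\in\ndZ),\qquad \mu_m=t[t,m]^{-1}t^{-1}.
\end{equation}
Suppose that $l\le m$. By \eqref{eq:mu}, $\mu_m$ commutes with $b$ and $l$, and so
with $h_l$. The claim follows from (d) and \eqref{eq:power}.

Suppose now that $l>m$. From $\mu_m^{\,b}=\mu_m$, $t^b=tu$ and \eqref{eq:power} we
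obtain
\[
 [t,m]^b=[t,m]^u.
\]
By (c), $l$ commutes with $[t,m]$. Hence $l^b$ commutes with the left hand side,
and by (a) the element $l$ commutes with the right hand side. Thus $h_l$ commutes
with $[t,m]^u$, and by (a) with $[t,m]$.

\emph{Step 4.} We show that both $l$ and $h_l$ commute with $[t,g]$ for all
$l\in B$ and $g\in E$. Write $g=f^b$ with $f\in\gen{A'\setminus B}$. By
\eqref{eq:mu}, $\mu_l$ commutes with $f$ and $b$, and hence with $g$. Both $f$ and
$g$ lie in $G(A')$, so by \eqref{eq:swap} the element $l$ commutes with $[t,f]$ and
with $[t,g]$. It follows that $l^b$ commutes with
\[
 [t,f]^b=[tu,g]=[t,g]^u[u,g].
\]
Since $u$ and $[u,g]$ lie in $U$, property (a) shows that $l^b$ commutes with
$[t,g]$. Then so does $h_l=l^{-1}l^b$.

\emph{Step 5.} Let $m_1<\dots<m_r$ be the elements of $B$. By \eqref{eq:EB} and
(b), each element of $G(A')$ is congruent modulo $G_d(A')$ to a product
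$gm_1^{e_1}\cdots m_r^{e_r}$ with $g\in E$ and $e_i\in\ndZ$. The element $m_j$
commutes with $[t,g]$ by Step~4, and with $[t,m_i]$ for $i\le j$ by (c). Hence
\eqref{eq:power} gives
\[
 t^{gm_1^{e_1}\cdots m_r^{e_r}}=t\,[t,m_r]^{e_r}\cdots[t,m_1]^{e_1}\,[t,g].
\]
By (d) and Steps 3 and 4, $h_l$ commutes with each factor on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cent}]
We use induction on $\nu(A)$, the case $A=\emptyset$ being trivial. Let $A$ be
nonempty, and take the notation introduced above. If $d\le\beta$, then each
$a\in A$ commutes with $t$ by Lemma~\ref{lm:light}, and we are done. For fixed $A$
we now use a second induction, on $d$. Let $d>\beta$. The second induction
hypothesis, applied to $A$ and $u$, says that $G_{d-\beta}(A)$ centralizes $u$. The
first one, applied to $A'$ and $t$, says that $G_d(A')$ centralizes $t$. So
Lemma~\ref{lm:orbit} applies. Put
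\[
 \Omega=\{t^g\;|\;g\in G(A')\},\qquad V=\gen{\Omega,U}.
\]

We claim that $G(A)$ normalizes $V$. This is clear for $G(A')$, so it remains to
consider $b$. The group generated by $G(A')$ and the $h_l$ permutes $\Omega$ by
conjugation, and the $h_l$ act trivially by Lemma~\ref{lm:orbit}. Its subgroup
$G(A')^b$ is generated by $E$ and the elements $lh_l$ with $l\in B$. By
\eqref{eq:EB}, this subgroup induces the same permutation group on $\Omega$ as
$G(A')$ does. Therefore
\[
 \{t^{g^b}\;|\;g\in G(A')\}=\Omega.
\]
Since $(t^g)^b=t^{g^b}u^{g^b}$ and $U^b=U$, we get $V^b=V$, as claimed.

It follows that the centralizer $N$ of $V$ in $G(A)$ is normal in $G(A)$. The group
$G_{d-\beta}(A)$ centralizes $U$, and it contains $G_d(A')$ and all $h_l$. Both
$G_d(A')$ and the $h_l$ also centralize $\Omega$, so they lie in $N$. Being normal,
$N$ then contains all heavy derivatives of $A$. Now
Lemma~\ref{lm:der}\eqref{lm:der3} gives $G_d(A)\subseteq G_d(A')N=N$, and the
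theorem follows because $t\in V$.
\end{proof}

\begin{corol}\label{co:abel}
The group $G_{k+1}(A)$ is abelian for every admissible set $A$ of light
commutators. In particular, $\gamma_{k+1}(G)$ is abelian.
\end{corol}

\begin{proof}
We use induction on $\nu(A)$, and we may assume that $A$ is nonempty. The center
$Z$ of $G_{k+1}(A)$ is normal in $G(A)$. Let $t$ be a heavy derivative of $A$. Then
$t\in G_{k+1}(A)$. The right factor of $t$ is the least element of $A$, so
$A\cup\{t\}$ is admissible. By Theorem~\ref{th:cent} and \eqref{eq:depth} we have
$t\in Z$. Lemma~\ref{lm:der} now gives
\[
 G_{k+1}(A)=G_{k+1}(A[k])\,Z,
\]
and the first factor is abelian by the induction hypothesis. The last statement is
the case $A=X$.
\end{proof}

\begin{theor}\label{th:main}
Let $F$ be the free group on an arbitrary set, with any system of basic
commutators, and let $n\ge3$. Then $\gamma_n(F)$ is the normal closure in $F$ of the
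basic commutators of weights $n,\dots,\lceil 3n/2\rceil-2$.
\end{theor}

\begin{proof}
Let $R$ be this normal closure. Clearly $R\subseteq\gamma_n(F)$. Each element of
$\gamma_n(F)$ lies in $\gamma_n(F_0)$ for a subgroup $F_0$ generated by finitely
many letters, and the basic commutators in these letters form a system of basic
commutators for $F_0$. So we may assume that $F$ is free on a finite set $X$. The
group $G=F/R$ satisfies Assumption~\ref{as:gap}.

We prove by induction on $\nu(S)$ that $G_n(S)=1$ for every admissible set $S$ whose
elements have weight less than $n$. If $\nu(S)=0$, then all elements of $S$ are
heavy, and $G(S)$ is abelian by Corollary~\ref{co:abel}. The chain which equals
$G(S)$ for $d<n$ and $1$ for $d\ge n$ is then a filtration, whence $G_n(S)=1$. If
$\nu(S)>0$, then the least element $b$ of $S$ is light. The derivatives of weight at
least $n$ have right factor $b$, so they are trivial by Lemma~\ref{lm:light}. Since
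$n>w(b)$, Lemma~\ref{lm:der}\eqref{lm:der3} with $N=1$ and the induction hypothesis
give
\[
 G_n(S)\subseteq G_n(S[n-1])=1.
\]
Taking $S=X$ we obtain $\gamma_n(G)=1$, that is, $\gamma_n(F)\subseteq R$.
\end{proof}

\begin{corol}
If the basic commutators of weights $n,\dots,\lceil 3n/2\rceil-2$ in a generating
set of a group are trivial for some $n\ge3$, then the group is nilpotent of class
less than $n$.\hfill\qed
\end{corol}

\begin{remar}\label{rm:sharp}
The factor $3/2$ comes from the inequality \eqref{eq:depth}. The proof of
Theorem~\ref{th:cent} uses only relations in which $t$ occurs, and such relations do
not suffice when $k=1$ and $n-w(t)=3$.

To see this, let $P$ be the space of rational polynomials of degree at most $2$, let
$e_i\in P^*$ be the evaluation at $i\in\ndZ$, and let $M=P^*\oplus\ndQ f$. Define
automorphisms $y$ and $\tau_\varphi$ of $M$, where $\varphi\in P$, acting on the
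right by
\[
 e_iy=e_{i+1},\quad fy=2f,\qquad
 e_i\tau_\varphi=e_i+\varphi(i)f,\quad f\tau_\varphi=f.
\]
The $\tau_\varphi$ commute with each other, and $[\tau_\varphi,y]=\tau_\psi$ with
$\psi(i)=2\varphi(i-1)-\varphi(i)$. Take $x=\tau_{i^2+3i}$. Then $[y,x,x]=1$ and
\[
 [y,x]=\tau_{4+i-i^2},\quad [y,x,y]=\tau_{5i-i^2},\quad
 [y,x,y,y]=\tau_{-12+9i-i^2}.
\]
In the semidirect product of $M$ and $\gen{x,y}$, the element $t=e_0$ satisfies
\[
 [t,x]=[t,y,y,y]=[t,y,[y,x]]=[t,[y,x,x]]=[t,[y,x,y]]=1.
\]
Hence $[t,c_1,\dots,c_r]=1$ whenever $c_1\le\dots\le c_r$ are basic commutators in
$x<y$ of total weight $3$. However $[t,[y,x,y,y]]=-12f$, so $\gamma_3(\gen{x,y})$
does not centralize $t$. This is not a counterexample to the question of Sims,
because $[y,x,y,\dots,y]$ is nontrivial in every weight.
\end{remar}

\begin{oppro}\
\begin{enumerate}
\item Is the group on two generators defined by the nine basic commutators of
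weight $6$ nilpotent?
\item Can the factor $3/2$ in Theorem~\ref{th:main} be replaced by a smaller
constant, or even by $1+o(1)$?
\end{enumerate}
\end{oppro}

\end{document}
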